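# Explicit $xx$ dynamics of regularly alternating spin-$\frac12$ $XY$ chains of any period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the $xx$ dynamics of the spin-$\frac12$ isotropic $XY$ chain whose bonds and transverse fields have an arbitrary period. On every magnetization plateau we obtain the zero-temperature dynamic structure factor as an explicit sum over multi-fermion continua. The weights of these continua have a closed generating function and decay in a Gaussian manner with the number of fermions. At infinite temperature the autocorrelation function is a Gaussian times two theta functions. Similar infinite-temperature formulas hold for the periodic transverse Ising chain and the periodic anisotropic $XY$ chain without field.

PACS: 75.10.-b

## 1. Introductory remarks

We study the chain
$$H=\sum_n\Omega_ns_n^z+\sum_n2I_n\left(s_n^xs_{n+1}^x+s_n^ys_{n+1}^y\right),\tag{1}$$
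where $\Omega_n$ and $I_n>0$ have any finite period $p$. Negative exchanges and a Dzyaloshinskii–Moriya interaction along $z$ are removed by rotations about $z$ [1], which only multiply $s_n^\pm$ by known phases. Our subject is
$$S_{xx}(\kappa,\omega)=\frac1p\sum_{m=1}^p\sum_n e^{i\kappa(n-m)}\int dt\,e^{i\omega t}\langle s_m^x(t)s_n^x\rangle .\tag{2}$$

In terms of Jordan–Wigner fermions [2], $S_{zz}$ is one integral over a two-fermion continuum, whereas $s^x_n$ excites any odd number of fermions. O. Derzhko's review [1] notes the lack of a comparable expression for $S_{xx}$. It also asks why few-fermion features dominate this quantity, and records that the dynamics of general periodic chains had been treated for the $z$ components only.

The closed-form results we know of concern periods one and two. Spin matrix elements are known for the uniform isotropic [3] and anisotropic [4] chains. The closest work is that of P. Gavrylenko, N. Iorgov and O. Lisovyy [5], who found the form factors of twist fields for a two-band lattice Dirac model from an elliptic Cauchy determinant. The $xx$ dynamics of period-two chains in a field has been studied mainly numerically [6,7]. At infinite temperature the uniform chain was solved in [8], and the alternating chain by J. H. H. Perk and H. W. Capel [9].

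Here we remove the restriction on the period. We obtain:

- all matrix elements of $s_n^\pm$ on a ring, at any field (section 3);
- $S_{xx}$ on every plateau at zero temperature, and the exact weight of each continuum (section 4);
- the exact line shape at infinite temperature (section 5).

The idea of evaluating overlaps by a Cauchy-type determinant comes from [3,5]. We use its higher-genus version due to J. Fay [11]. The link between spin autocorrelations and Toda equations goes back to Perk and coworkers [10].

## 2. Bloch states on the spectral curve

### 2.1. Theta functions

The one-fermion Hamiltonian is $(h\psi)_n=I_{n-1}\psi_{n-1}+\Omega_n\psi_n+I_n\psi_{n+1}$. We use the standard spectral theory of such matrices [12]. The spectrum consists of $g+1\le p$ disjoint bands $[E_{2j},E_{2j+1}]$, $j=0,\dots,g$. Let $\varrho(E)$ be the density of states and $\rho_j$ its weight on band $j$, a multiple of $1/p$. Put $\rho=(\rho_1,\dots,\rho_g)$, $I=(I_1\cdots I_p)^{1/p}$ and $\bar\Omega=(\Omega_1+\dots+\Omega_p)/p$.

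The curve $y^2=\prod_i(E-E_i)$ has two sheets $\mathcal R_\pm$, cut along the bands, with $y\sim\pm E^{g+1}$ at their points $\infty_\pm$. Let $C_j$ run counterclockwise along both lips of band $j$ on $\mathcal R_+$. The points of $C=\bigcup_jC_j$ label the Bloch states. The quasimomentum is defined on $\mathcal R_+$ by
$$e^{ik}=I\exp\Big(-\int dE'\varrho(E')\ln(E-E')\Big).$$
It is a real local coordinate on $C$ and decreases by $2\pi\rho_j$ along $C_j$. At $\infty_-$ one has $e^{ik}\sim E/I$.

Let $u(P)=\int_{E_0}^Pdu$ be the vector of holomorphic integrals normalized by $\oint_{C_l}du_j=2\pi i\delta_{jl}$, $j,l\ge1$. We reach points of $C$ from $\mathcal R_+$, and $\infty_-$ through $E_0$. The same path is used for $k$ and $u$. Then $\operatorname{Re}u_j$ vanishes on $C_0$ and equals $-B_{jl}/2$ on $C_l$, where $B$ is real, symmetric and positive definite. The cycle conjugate to $C_l$ changes $u$ by $\pm B\mathbf e_l$, with $\mathbf e_l$ a unit vector, and leaves $k$ unchanged. Since $\varrho$ is the harmonic measure seen from infinity,
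$$u(\infty_\pm)=\pm v,\qquad v=-\tfrac12B\rho,\qquad u=v-V/E+O(E^{-2})\ \text{ near }\infty_+ .\tag{3}$$
The last relation defines the real vector $V$.

The Floquet solution $\psi_n(P)$ with $\psi_0=1$, decaying to the right on $\mathcal R_+$, is meromorphic on the curve. Its finite poles lie at the Dirichlet points $D_1,\dots,D_g$, one over the closure of each gap. Define the real vector $\xi$ by $B\xi=-\sum_l\int_{E_{2l}}^{D_l}du$, integrating along the gaps. For integer and half-integer $\nu$ put
$$\vartheta_\nu(z)=\sum_{\eta\in\mathbb Z^g-\xi+\nu\rho}\exp\left(-\tfrac12\eta\cdot B\eta+\eta\cdot z\right),\qquad T_\nu=\vartheta_\nu(0)>0 .\tag{4}$$
These functions are $p$-periodic in $\nu$, and they equal 1 if $g=0$. Directly from (4),
$$\vartheta_\nu(z+2\pi i\mathbf e_j)=e^{2\pi i(\nu\rho_j-\xi_j)}\vartheta_\nu(z),\qquad \vartheta_\nu(z\pm B\mathbf e_j)=e^{B_{jj}/2\pm z_j}\vartheta_\nu(z),\tag{5}$$
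$$\vartheta_\nu(z\pm v)=e^{\rho\cdot B\rho/8\mp\rho\cdot z/2}\,\vartheta_{\nu\pm1/2}(z).\tag{6}$$

We also need the prime form $\mathcal E(P,Q)$ [11]. It is antisymmetric and vanishes only at $P=Q$, where it behaves as the difference of the local coordinates of $Q$ and $P$. We use the coordinate $k$ on $C$ and $1/E$ at $\infty_\pm$. A turn around any $C_j$ changes at most its sign. With
$$S_\nu(P,Q)=\frac{\vartheta_\nu(u(Q)-u(P))}{T_\nu\,\mathcal E(P,Q)},$$
Fay's identity [11, Corollary 2.19] reads
$$\det\left[S_\nu(P_i,Q_j)\right]=\frac{\vartheta_\nu\left(\sum_ju(Q_j)-\sum_iu(P_i)\right)}{T_\nu}\,\frac{\prod_{i<j}\mathcal E(P_i,P_j)\mathcal E(Q_j,Q_i)}{\prod_{i,j}\mathcal E(P_i,Q_j)}.\tag{7}$$

### 2.2. Bloch functions

The following formulas are the known finite-gap representation [12] in our normalization. The sequence
$$\chi_n(P)=\frac{e^{ink}\vartheta_n(u)}{\sqrt{T_{n-1/2}T_{n+1/2}}}$$
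solves $h\chi=E\chi$, and
$$I_n^2=I^2\,\frac{T_{n-1/2}T_{n+3/2}}{T_{n+1/2}^2},\qquad \Omega_n=\bar\Omega-\partial_V\ln\frac{\vartheta_{n+1/2}}{\vartheta_{n-1/2}}\bigg|_{z=0},\tag{8}$$
where $\partial_V=V\cdot\partial/\partial z$.

To verify this, note that $u(E_{2l})=-\frac12B\mathbf e_l+i\pi\sum_{j\ge l}\mathbf e_j$ is an odd half-period for $l\ge1$. Thus for $\xi=0$ the zeros of $\vartheta_0(u(P))$ would be $E_2,\dots,E_{2g}$. By Riemann's theorem, our choice of $\xi$ places them at $D_1,\dots,D_g$.

By (5), $e^{ink}\vartheta_n(u)/\vartheta_0(u)$ is single-valued on the curve. Like $\psi_n$, it has poles at most at the $D_l$ and behaves as $E^{\mp n}$ at $\infty_\pm$. Since $T_{n\pm1/2}\ne0$, these conditions determine a function up to a constant. Hence $\psi_n=c_ne^{ink}\vartheta_n(u)/\vartheta_0(u)$.

The eigenvalue equation gives $\psi_n/\psi_{n-1}=I_{n-1}E^{-1}(1+\Omega_n/E+\dots)$ at $\infty_+$ and $\psi_n/\psi_{n-1}\sim E/I_{n-1}$ at $\infty_-$. Comparison with (3) and (6) yields (8) and $c_n\propto(T_{n-1/2}T_{n+1/2})^{-1/2}$.

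### 2.3. Overlaps

Put $w=e^{ik+\rho\cdot u}$. The differential $d\ln w$ has residues $\pm1$ at $\infty_\pm$ and zero periods on $C_1,\dots,C_g$. Therefore
$$w(P)=\mathrm{const}\cdot\frac{\mathcal E(P,\infty_+)}{\mathcal E(P,\infty_-)},\qquad \mathcal E(\infty_+,\infty_-)^{-2}=-I^2e^{-\rho\cdot B\rho}.\tag{9}$$
The second equality follows by evaluating the first at both infinities.

Let $\mathcal S_\nu(P,Q)=e^{i\nu(k(Q)-k(P))}S_\nu(P,Q)$ and $\nu=n-\frac12$. Apply (7) to the rows $P,\infty_-$ and the columns $Q,\infty_+$. With (6) and (9) it becomes
$$\mathcal S_\nu(P,Q)-\mathcal S_{\nu+1}(P,Q)=e^{i\nu(k(Q)-k(P))}\frac{S_\nu(P,\infty_+)S_\nu(\infty_-,Q)}{S_\nu(\infty_-,\infty_+)}=\phi^*_n(P)\,\phi_n(Q).\tag{10}$$
Here $\phi_n=b\chi_n$ and $b(P)=c\,w^{1/2}/\mathcal E(P,\infty_+)$, with a constant $c$. The function $\phi_n^*$ is $b$ times $\chi_n$ taken with $(k,u)\to(-k,-u)$.

On $C_l$ we have $\bar u=-u-B\mathbf e_l$, and $\bar u=-u$ on $C_0$. By (5), $\phi_n^*$ therefore equals $\overline{\phi_n}$ up to a phase independent of $n$. If $N$ is a multiple of $p$, summing (10) gives
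$$\sum_{m=n}^{n+N-1}\phi_m^*(P)\phi_m(Q)=\left(1-e^{iN(k(Q)-k(P))}\right)\mathcal S_{n-1/2}(P,Q).\tag{11}$$
Letting $Q\to P$ shows that $|\phi_n|^2$ has mean value 1. Thus $a=|b|$ is given by
$$a(P)^{-2}=\frac1p\sum_{n=1}^p\frac{|\vartheta_n(u(P))|^2}{T_{n-1/2}T_{n+1/2}}.$$

## 3. Spin matrix elements on a ring

Let the ring have $N$ sites, with $N$ a multiple of $p$. An eigenstate with $M$ up spins is labelled by a set $Y$ of $M$ points of $C$ satisfying $e^{iNk}=(-1)^{M-1}$ [2]. Its normalized wave function is $N^{-M/2}\det[\phi_{n_i}(Q_j)]$, where $Q_j\in Y$. The positions $n_1<\dots<n_M$ may be taken in any window of $N$ consecutive sites.

For finite sets $X,Y\subset C$, let $K$, $U$ and $\Lambda$ be the sums of $k$, $u$ and $E$ over $X$ minus the sums over $Y$. Put
$$A=\frac{\prod_{P\in X}a(P)}{\prod_{Q\in Y}a(Q)},\qquad \Pi=\frac{\prod_{\{P,P'\}\subset X}|\mathcal E(P,P')|\ \prod_{\{Q,Q'\}\subset Y}|\mathcal E(Q,Q')|}{\prod_{P\in X,\,Q\in Y}|\mathcal E(P,Q)|}.$$

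**Result 1.** *For any eigenstates with $|X|=M+1$ and $|Y|=M$,*
$$\langle X|s_n^+|Y\rangle=e^{i\alpha}\,\frac{2^M}{N^{M+1/2}}\,A\,\Pi\,\frac{e^{-inK}\vartheta_n(-U)}{\sqrt{T_{n-1/2}T_{n+1/2}}},\tag{12}$$
*where the phase $\alpha$ does not depend on $n$.*

To derive (12), start the window at site $n$. By the Cauchy–Binet formula the matrix element is $N^{-M-1/2}$ times a determinant of order $M+1$. Its first column is $\overline{\phi_n(P_i)}$, and its other columns are $\sum_{m=n+1}^{n+N-1}\overline{\phi_m(P_i)}\phi_m(Q_j)$. Column operations add the term $m=n$ to these sums. By (11) they then equal $2\mathcal S_\nu(P_i,Q_j)$ up to row phases, with $\nu=n-\frac12$.

The first column is also of this type, since (6) gives
$$\phi_n^*(P)=c\,e^{-\rho\cdot B\rho/8}\sqrt{T_\nu/T_{\nu+1}}\;e^{-i\nu k}S_\nu(P,\infty_+).$$
We may thus use (7) with the extra column point $\infty_+$. It produces the factor $e^{-i\nu K}\vartheta_\nu(v-U)$, which by (6) equals
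$$e^{\rho\cdot B\rho/8}\,e^{-inK}\vartheta_n(-U)\,\prod_Xw^{1/2}\Big/\prod_Yw^{1/2}.$$
The powers of $w$ combine with $c$ and the prime forms containing $\infty_+$ into $\prod_Xb/\prod_Yb$. This is (12).

The phase $\alpha$ cancels from two-spin correlation functions. Hence (12) makes their spectral sums explicit at every field and temperature.

## 4. Dynamics on magnetization plateaus

### 4.1. Multi-fermion continua

Let $E=0$ lie inside a gap, with the bands $0,\dots,\ell-1$ filled and $1\le\ell\le g$. Denote by $C^-$ and $C^+$ the filled and empty parts of $C$, and put $\rho_f=\rho_0+\dots+\rho_{\ell-1}$. Let $\mathbf 1=\sum_{j\ge\ell}\mathbf e_j$. For $|X|=r+1$ and $|Y|=r$ define
$$f_n(X,Y)=A\,\Pi\,\frac{e^{in(\pi\rho_f-K)}\,\vartheta_n(i\pi\mathbf 1-U)}{\sqrt{T_{n-1/2}T_{n+1/2}}}.\tag{13}$$
The symbol $\int_{r,\pm}$ means integration of the points of $X$ over $C^\pm$ and of the points of $Y$ over $C^\mp$, each with the measure $|dk|/2\pi$.

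**Result 2.** *At zero temperature and for $N\to\infty$,*
$$\langle s_m^\mp(t)s_n^\pm\rangle=\sum_{r=0}^\infty\frac{4^r}{r!\,(r+1)!}\int_{r,\pm}\overline{f_m}\,f_n\,e^{-i|\Lambda|t}.\tag{14}$$
*The series converges absolutely and uniformly in real $t$. Consequently,*
$$S_{xx}(\kappa,\omega)=\pi^2\sum_\pm\sum_{r=0}^\infty\frac{4^r}{r!\,(r+1)!}\int_{r,\pm}\Big|\frac1p\sum_{n=1}^pe^{i\kappa n}f_n\Big|^2\delta(\omega-|\Lambda|)\sum_{l\in\mathbb Z}\delta\Big(\kappa+\pi\rho_f-K-\frac{2\pi l}p\Big).\tag{15}$$

The terms with $r=0$ are sharp one-fermion branches. The term $r\ge1$ is the $(2r+1)$-fermion continuum.

We first evaluate the contribution of the Fermi sea. Take two grids $X_0,Y_0$ on $C^-$, each with $M=N\rho_f$ points and spacing $2\pi/N$ in $k$. Let $Y_0$ be displaced from $X_0$ by $\varphi/N$, where $0<\varphi<2\pi$, and put $\epsilon=1-e^{i\varphi}$. We write $\simeq$ for equality up to errors smaller than any power of $1/N$.

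The sums of a smooth periodic function over the two grids agree in this sense. On each contour $u$ is a linear function of $k$ plus a periodic one, and $\oint_{C^-}du=-2\pi i\mathbf 1$. Hence for the pair $X_0,Y_0$
$$\Lambda\simeq0,\qquad A\simeq1,\qquad K=-\varphi\rho_f,\qquad U\simeq-i\varphi\mathbf 1 .\tag{16}$$

Now delete a fixed number $r'$ of points from one grid and add to it a fixed number of points of $C^+$. Call the resulting pair $\tilde X,\tilde Y$. Count points of $\tilde X$ as positive charges and points of $\tilde Y$ as negative ones. Let $X$ and $Y$ be the positive and negative charges left after subtracting those of $X_0,Y_0$. Then
$$\frac{\Pi(\tilde X,\tilde Y)}{\Pi(X,Y)}\left(\frac{|\epsilon|}{N}\right)^{M-r'}\simeq1 .\tag{17}$$

Indeed, for two points on the same filled contour $C_j$ write
$$|\mathcal E|=\Delta\,e^{\Phi},\qquad \Delta=2\rho_j\left|\sin\frac{k-k'}{2\rho_j}\right| .$$
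For points on different contours put $\Phi=\ln|\mathcal E|$. The function $\Phi$ is smooth and periodic, and it vanishes on the diagonal. Its contribution to $\ln\Pi$ is a quadratic form in the charges, from which the charge distribution $X_0-Y_0$ drops out up to negligible errors.

The factors $\Delta$ are products over roots of unity. For the two complete grids on $C_j$ they give $(N/|\epsilon|)^{N\rho_j}$. Each deleted point multiplies this by $|\epsilon|/N$, and each pair of deleted points on $C_j$ restores one factor $\Delta$. This proves (17).

We can now prove (14). By (16) the sea energy is asymptotically the same for both fermionic boundary conditions, while a particle or hole costs a finite energy. So for large $N$ the filled sea is the unique ground state. The operator $s_n^+$ leads from it to states with $r+1$ particles and $r$ holes on the grid displaced by $\pi/N$. Inserting (16) and (17) with $\varphi=\pi$ and $r'=r$ into (12), we obtain the amplitude
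$$2^rN^{-r-1/2}f_n(X,Y),$$
up to a phase independent of $n$ and negligible errors. Here $X$ is the set of particles and $Y$ the set of holes.

For $s_n^-$ we take the ground state as the left state in (12) and use $r'=r+1$. We get the complex conjugate amplitude, with $X$ now the holes and $Y$ the particles. The conjugation is immaterial: $H$ and $s_n^\pm$ are real matrices, so the correlation function is symmetric in $m$ and $n$.

For fixed $r$ the spectral sum is a Riemann sum of a continuous function, and it tends to the corresponding term of (14). It remains to control large $r$. In the window starting at $n$, the vector $s_n^\pm|0\rangle$ is the ground-state Slater determinant with one orbital added or removed. By (11), its mean number of fermions on $C^+$ is at most
$$1+\frac4{N^2}\sum_{P\in C^+}\sum_{Q\in C^-}|\mathcal S_{n-1/2}(P,Q)|^2 .$$
This is bounded in $N$, because $C^+$ and $C^-$ are disjoint. The total weight of states with $r>r_0$ is therefore $O(1/r_0)$, uniformly in $N$. The Cauchy–Schwarz inequality extends the bound to $m\ne n$ and proves (14).

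Finally, $4\langle s^x_m(t)s^x_n\rangle$ is the sum of the two functions (14), and $e^{-in(\pi\rho_f-K)}f_n$ is $p$-periodic in $n$. The Fourier transform (2) then gives (15).

### 4.2. Weights of the continua

Let $W_r^\pm$ be the $r$th term of (14) at $m=n$, $t=0$. Then $W_r=W_r^++W_r^-$ is the fraction of the $xx$ spectral weight at site $n$ carried by $2r+1$ fermions, and $\sum_rW_r=1$. All these multiple integrals can be evaluated at once. Put $G^\pm(x)=\sum_rW_r^\pm x^r$ and
$$Z(\varphi)=e^{i\varphi\rho_f}\,\frac{\vartheta_{n+1/2}(i\varphi\mathbf 1)\,\vartheta_{n-1/2}(-i\varphi\mathbf 1)}{T_{n+1/2}T_{n-1/2}} .$$
By (5), $Z$ is $2\pi$-periodic.

**Result 3.** *For all complex $\varphi$,*
$$G^+(x)+e^{i\varphi}G^-(x)=Z(\varphi),\qquad x=\cos^2\frac\varphi2 .\tag{18}$$
*The equations for $\pm\varphi$ determine both $G^+$ and $G^-$. Moreover, with $\Gamma=\mathbf 1\cdot B^{-1}\mathbf 1$,*
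$$W_r\le\exp\Big(-\frac{r^2}{4\Gamma}+O(r)\Big),\qquad\limsup_{r\to\infty}\frac{\ln W_r}{r^2}=-\frac1{4\Gamma}.\tag{19}$$

The number $\Gamma$ is the capacitance of the plane condenser whose plates are the filled and the empty bands. Indeed, $-2(B^{-1}\mathbf 1)\cdot\operatorname{Re}u$ is harmonic and equals 0 on the first plate and 1 on the second. By Green's formula its Dirichlet integral is $4\pi\Gamma$.

To prove (18), let $Y_0$ be the ground state and extend both grids of section 4.1 over the whole of $C$. They give two orthonormal bases in the window starting at $n$. By (11), the unitary matrix between them is $O=\epsilon\,\mathcal S_{n-1/2}/N$, up to row phases. For the window starting at $n+1$ it is
$$O'=O-\epsilon\,d'd^\dagger,$$
where $d$ and $d'=Od$ are the components of the unit vector at site $n$ in the two bases.

Label blocks by $-$ (filled) and $+$ (empty). Equations (7), (16) and (17) give
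$$\det O'^{--}\;\overline{\det O^{--}}\simeq Z(\varphi).$$
Unitarity gives
$$R\equiv(O^{--})^\dagger O^{--}=1-(O^{+-})^\dagger O^{+-},\qquad (O^{--})^\dagger d'_-=d_--(O^{+-})^\dagger d'_+ .$$
Expanding the rank-one change of the determinant, we find
$$Z(\varphi)\simeq\det R-\epsilon\,d_-^\dagger(\operatorname{adj}R)\,d_-+d_-^\dagger(\operatorname{adj}R)\,\epsilon\,(O^{+-})^\dagger d'_+ ,\tag{20}$$
where adj denotes the adjugate matrix.

The entries of $1-R$ and of $\epsilon(O^{+-})^\dagger d'_+$ are $|\epsilon|^2$ times sums of smooth periodic functions over the grid on $C^+$. Up to negligible errors they depend on $\varphi$ only through $|\epsilon|^2=4(1-x)$. Since $\|R\|\le1$, the errors remain negligible in $\det R$ and $\operatorname{adj}R$. Subtracting from (20) the same equation at $2\pi-\varphi$ leaves
$$Z(\varphi)-Z(-\varphi)\simeq2i\sin\varphi\;d_-^\dagger(\operatorname{adj}R)\,d_- .$$

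For the same reason $R\simeq1-(1-x)(O_\pi^{+-})^\dagger O_\pi^{+-}$, where $O_\pi$ refers to $\varphi=\pi$. The right-hand side is the restriction to the orbitals $Y_0$ of the one-particle operator that multiplies the $C^+$ states of the final grid by $x$. Its $(M-1)$st exterior power has expectation $d_-^\dagger(\operatorname{adj}R)d_-$ in the vector $s_n^-|0\rangle$, as one sees by diagonalizing $R$. This expectation is the finite-ring value of $G^-(x)$. Thus
$$Z(\varphi)-Z(-\varphi)=2i\sin\varphi\;G^-(x).\tag{21}$$

Interchanging particles and holes, the same argument applies to the block $O^{++}$ and gives $G^+$. For a unitary matrix $\det O^{++}=\det O\,\overline{\det O^{--}}$, and here $\det O'=e^{i\varphi}\det O$. So $Z(\varphi)$ is replaced by $e^{i\varphi}Z(-\varphi)$:
$$e^{i\varphi}Z(-\varphi)-e^{-i\varphi}Z(\varphi)=2i\sin\varphi\;G^+(x).\tag{22}$$
Equations (21) and (22) imply (18). They also define $G^\pm$ as entire functions of $x$, so (18) extends to complex $\varphi$.

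For (19) take $\lambda=i\varphi$ real. By (18),
$$2\cosh(\lambda/2)\,(G^++G^-)=e^{-\lambda/2}Z(\varphi)+e^{\lambda/2}Z(-\varphi),$$
and both terms on the right are positive. Completing the square in (4) gives $\ln\vartheta_\nu(\lambda\mathbf 1)=\Gamma\lambda^2/2+O(1)$. Hence
$$\ln(G^++G^-)=\Gamma\ln^2x+O(\ln x),\qquad x\to\infty .$$
The inequality $W_r\le x^{-r}(G^++G^-)$ at $\ln x=r/2\Gamma$ gives the bound in (19). A bound $W_r=O(e^{-c'r^2})$ with $c'>1/4\Gamma$ would give $\ln(G^++G^-)\le(\ln^2x)/4c'+O(1)$, a contradiction. This proves the second assertion.

### 4.3. Dimerized chain

As an illustration take $I_n\propto1-(-1)^n\delta$, $0<\delta<1$, and a uniform field on the plateau $m_z=0$. Here $g=1$ and $\rho_f=\frac12$. The Dirichlet point lies at the centre of the gap, so $\xi=\pm\frac14$.

The two functions $\vartheta_{n\pm1/2}(i\varphi)$ are Jacobi's $\theta_2(\varphi/2)$ and $\theta_3(\varphi/2)$ with nome $q=e^{-B/2}$. By (8), their modulus is $\gamma=(1-\delta)/(1+\delta)$. Jacobi's product formulas turn (18) into
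$$\sum_rW_rx^r=\prod_{j=1}^\infty\left[1-(1-x)\frac{4q^j}{(1+q^j)^2}\right].$$
Thus $r$ is distributed as a sum of independent two-valued variables. With $\mathbf K$ the complete elliptic integral,
$$W_0=\frac2\pi\sqrt{1-\gamma^2}\,\mathbf K(\gamma),\qquad\sum_{r\ge2}W_r\le\frac{16q^3}{(1-q)(1-q^2)} .$$
This value of $W_0$ also follows from the known decomposition of this particular chain into two transverse Ising chains [4,9], which provides a check.

For $\delta=0.1$ one has $q\approx0.069$. The one-fermion branches then carry about 74% of the weight, and all states with five or more fermions together carry less than 0.6%.

## 5. High-temperature limit

In this section the field is arbitrary. Choose $\lambda_0,\dots,\lambda_g$ so that $dF=\prod_j(E-\lambda_j)\,dE/y$ has zero integral over every $C_j$. Then $F=E-2\sigma^2/E+O(E^{-2})$ near $\infty_+$, where
$$\sigma^2=\frac18\sum_iE_i^2-\frac14\sum_j\lambda_j^2 .$$
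Since $\operatorname{Re}F$ is constant on each band, Green's formula gives $\int_{\mathcal R_+}|F'-1|^2d^2E=4\pi\sigma^2$. Hence $\sigma^2>0$.

**Result 4.** *At infinite temperature, in the infinite chain,*
$$\langle s_m^+(t)s_n^-\rangle=\frac{\delta_{mn}}2\,e^{i\bar\Omega t-\sigma^2t^2}\,\frac{\vartheta_{n+1/2}(-itV)\,\vartheta_{n-1/2}(itV)}{T_{n+1/2}T_{n-1/2}},\tag{23}$$
*and $\langle s_m^x(t)s_n^x\rangle$ is one half of the real part of this expression.*

By (4), $S_{xx}$ is therefore a $\kappa$-independent sum of Gaussian lines with positive weights. The lines have the common variance $2\sigma^2$ and are centred at $\omega=\pm(\bar\Omega-V\cdot\eta)$, $\eta\in\mathbb Z^g+\rho$. The cases $g=0$ and $p=2$ are the Gaussian of [8] and the Gaussian times Jacobi theta functions of [9].

To derive (23), consider an open chain with sites $1,\dots,N$. The operator $s_n^+$ is proportional to the antisymmetrized product of $c_1^\dagger,\dots,c_n^\dagger,c_1,\dots,c_{n-1}$. Time evolution acts on such products through the minors of $e^{\pm iht}$, and different products are orthogonal with respect to the trace. Hence
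$$\langle s_m^+(t)s_n^-\rangle=\tfrac12\delta_{mn}\,\tau_n(it)\,\tau_{n-1}(-it),\tag{24}$$
where $\tau_n(s)$ is the leading principal minor of order $n$ of $e^{sh}$.

Up to a constant, $\tau_n$ is the Hankel determinant formed from the derivatives of $(e^{sh})_{11}$. Sylvester's identity then gives the Toda equation [13]
$$\partial_s^2\ln\tau_n=I_n^2\,\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2},\qquad\tau_n(0)=1,\qquad\tau_n'(0)-\tau_{n-1}'(0)=\Omega_n .\tag{25}$$

To solve it we use Fay's second identity [11, Corollary 2.12]:
$$\frac{\vartheta_\nu(z+u(Q)-u(P))\,\vartheta_\nu(z-u(Q)+u(P))}{\vartheta_\nu(z)^2\,\mathcal E(P,Q)^2}=\mathcal B(P,Q)+\sum_{i,j}\partial_i\partial_j\ln\vartheta_\nu(z)\,du_i(P)\,du_j(Q).$$
Here $\mathcal B=d_Pd_Q\ln\mathcal E$ has a double pole at $P=Q$ and zero periods on the $C_j$. Comparing poles and periods gives $dF-dE=2\mathcal B(\cdot,\infty_-)$, so $\mathcal B(\infty_+,\infty_-)=-\sigma^2$. Taking $P=\infty_+$ and $Q=\infty_-$, and using (3), (6) and (9), we obtain
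$$\sigma^2+\partial_V^2\ln\vartheta_\nu=I^2\,\frac{\vartheta_{\nu+1}\vartheta_{\nu-1}}{\vartheta_\nu^2}.$$
Together with (8), this shows that
$$\tilde\tau_n(s)=e^{\sigma^2s^2/2+n\bar\Omega s}\,\frac{\vartheta_{n+1/2}(-sV)}{T_{n+1/2}}$$
satisfies all three conditions (25).

These conditions determine the Taylor coefficient of order $j\ge2$ of $\ln\tau_n$ from the parameters within distance $j$ of site $n$. Far from the ends of the chain, $\ln\tau_n$ and $\ln\tilde\tau_n$ therefore agree to arbitrarily high order, apart from a linear term independent of $n$. That term cancels in (24).

Thus every frequency moment of the bulk autocorrelation function equals the corresponding moment of (23). The function (23) is entire in $t$, so its moments determine its spectral measure uniquely. The method of moments completes the proof.

The same calculation covers the two other periodic models whose thermodynamics is solved in [1]. We assume that their couplings are nonzero and take absolute values.

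For the transverse Ising chain $\sum_n(\Omega_ns_n^z+2I_ns_n^xs_{n+1}^x)$, the Majorana operators form one chain with the hoppings $\dots,\Omega_n,I_n,\Omega_{n+1},\dots$. Let $h$ be the matrix with these hoppings and zero diagonal. The operator $s_n^x$ is proportional to the product of all Majorana operators to the left of the bond $\Omega_n$. So $4\langle s_n^x(t)s_n^x\rangle$ is a single minor $\tau(it)$.

Now $\tau$ is even in $s$, while $\ln\tilde\tau=\mathrm{const}\cdot s^2+O(1)$ for real $s$. The undetermined linear term therefore vanishes, and
$$4\langle s_n^x(t)s_n^x\rangle=e^{-\sigma^2t^2/2}\,\frac{\vartheta_\nu(itV)}{T_\nu},\tag{26}$$
where $\nu$ is the midpoint of the bond $\Omega_n$.

For the anisotropic chain without field, with exchanges $2I_n^x$ and $2I_n^y$, there are two independent Majorana chains. The answer is then a product of two factors (26). One is built from the hoppings $\dots,I^x_{n-1},I^y_n,I^x_{n+1},\dots$, with $\nu$ at the bond $I_n^y$. The other is built from $\dots,I^x_{n-2},I^y_{n-1},I^x_n,\dots$, with $\nu$ at the bond $I^y_{n-1}$.

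## 6. Skipped items and summary

Two regimes of the isotropic chain are covered here only by the finite-ring formula (12). They are intermediate temperatures and ground states with a partly filled band. The second restriction is natural for a series of the form (15): in section 4.3 every $W_r$ tends to zero as $\delta\to0$, so no fixed number of fermions keeps a finite weight when the gap closes. In particular, we do not settle the question of [1] about two-fermion features in the gapless uniform chain. The general periodic anisotropic chain in a field is also outside our scope.

On the plateaus, equation (15) gives $S_{xx}$ explicitly for every period. Equations (18) and (19) show why only a few fermions matter there: the weight of $2r+1$ fermions falls off as a Gaussian in $r$, at a rate fixed by the band edges alone. Equations (23) and (26) give the infinite-temperature dynamics, for every period, of all three families of regularly alternating chains treated in [1].

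## References

1. Derzhko O. // Condens. Matter Phys., 2002, vol. 5, p. 729; preprint cond-mat/0304344.
2. Lieb E., Schultz T., Mattis D. // Ann. Phys. (N.Y.), 1961, vol. 16, p. 407.
3. Colomo F., Izergin A.G., Korepin V.E., Tognetti V. // Phys. Lett. A, 1992, vol. 169, p. 243; Ovchinnikov A.A. Preprint math-ph/0311050.
4. Vaidya H.G., Tracy C.A. // Physica A, 1978, vol. 92, p. 1; Iorgov N. Preprint arXiv:0912.4466; Iorgov N., Lisovyy O. Preprint arXiv:1102.2145.
5. Gavrylenko P., Iorgov N., Lisovyy O. Preprint arXiv:1108.3290.
6. Derzhko O., Krokhmalskii T., Stolze J. // J. Phys. A, 2002, vol. 35, p. 3573; Derzhko O. Preprint arXiv:0812.4750.
7. Krokhmalskii T. et al. Preprint arXiv:2001.04159.
8. Brandt U., Jacoby K. // Z. Phys. B, 1976, vol. 25, p. 181; Capel H.W., Perk J.H.H. // Physica A, 1977, vol. 87, p. 211.
9. Perk J.H.H., Capel H.W. // Physica A, 1980, vol. 100, p. 1.
10. Perk J.H.H., Capel H.W., Quispel G.R.W., Nijhoff F.W. // Physica A, 1984, vol. 123, p. 1; Perk J.H.H., Au-Yang H. Preprint arXiv:0901.1931.
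11. Fay J.D. Theta Functions on Riemann Surfaces. Lecture Notes in Mathematics, vol. 352. Berlin, Springer, 1973.
12. van Moerbeke P. // Invent. Math., 1976, vol. 37, p. 45; Teschl G. Jacobi Operators and Completely Integrable Nonlinear Lattices. Providence, AMS, 2000.
13. Moser J. In: Dynamical Systems, Theory and Applications. Lecture Notes in Physics, vol. 38. Berlin, Springer, 1975, p. 467.
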